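\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\Sn}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\EEXP}{\mathsf{2EXP}}

\title{Patterns in Inversion Sequences and Words:\\ One Pattern Can Be Hard to Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inversion sequences avoiding a short pattern are counted by many familiar numbers, and several of these enumerations are obtained by keeping track of the number of zeros. In this paper we show that such results cannot be extended to all patterns. Unless $\EXP=\oplus\EXP$, there is a single classical pattern $p$ for which no polynomial-time algorithm counts the $p$-avoiding inversion sequences of length $n$ with $k$ zeros. The same holds for the number of words of length $n$ on $k$ letters avoiding a single pattern and, under the doubly exponential form of the assumption, even for $k=n$. Garrabrant and Pak proved hardness of this kind for permutations avoiding a very large set of patterns. Our results come from an unconditional identity: the enumeration of any finitely based permutation class can be read from the difference between the avoidance numbers of two single patterns, one obtained from the other by moving a block of letters.
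\end{abstract}

\section{Overview}

The \emph{reduction} of a word is obtained by renaming its distinct letters $0,1,2,\ldots$ in increasing order, and a \emph{pattern} is a word equal to its own reduction. A word \emph{contains} the pattern $p$ if one of its subsequences reduces to $p$, and \emph{avoids} $p$ otherwise. For a set $B$ of permutations, $\Sn_n(B)$ denotes the set of permutations of length $n$ avoiding every member of $B$. Wilf \cite{Wilf} proposed judging an answer to a counting problem by the time needed to evaluate it, and an algorithm that runs in time polynomial in $n$ is now called a \emph{Wilfian formula}.

Corteel, Martinez, Savage and Weselcouch \cite{CMSW}, and independently Mansour and Shattuck \cite{MS}, began the study of patterns in the set $\I_n$ of \emph{inversion sequences}, the integer sequences $(e_1,\ldots,e_n)$ with $0\le e_i<i$. They asked for the number of these that avoid a given pattern $p$. After further work of Kotsireas, Mansour and Y{\i}ld{\i}r{\i}m \cite{KMY} and of Testart \cite{Testart}, a Wilfian formula is known for every pattern of length three. Hong and Li \cite{HL} studied length four.

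The number of zeros has a central place in this work. Let
\[
Z_{n,k}(p)=|\{e\in\I_n \mid e \text{ avoids } p \text{ and has } k \text{ zeros}\}|.
\]
It is shown in \cite{CMSW} that $Z_{n,k}(011)$ is a Stirling number, that $Z_{n,k}(021)$ counts Schr\"oder paths by flat steps, and that $Z_{n,k}(101)$ and $Z_{n,k}(110)$ satisfy a recurrence of Callan. The generating trees of \cite{TestartLeft} are also organized around the zeros.

The bounds $e_i<i$ can be replaced by $e_i<s_i$ for another sequence $s$, and the constant sequence gives words. Let
\[
W_{n,k}(p)=|\{w\in\{0,1,\ldots,k-1\}^n \mid w \text{ avoids } p\}|.
\]
The systematic study of these numbers goes back to Burstein \cite{Burstein}. For fixed $k$ they are computed by a finite automaton, as shown by Br\"and\'en and Mansour \cite{BM}.

Our question is whether $Z_{n,k}(p)$ and $W_{n,k}(p)$ can be computed in time polynomial in $n+k$ for every fixed pattern $p$. The closest earlier result is due to Garrabrant and Pak \cite{GP}. They showed that, unless $\EXP=\oplus\EXP$, some finite set $B$ has no Wilfian formula for $|\Sn_n(B)|$. Their construction imposes the rules of a machine through a long list of forbidden patterns. As far as we know, no hardness result was available for a single fixed classical pattern, whether in permutations, words or inversion sequences.

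Our approach is bijective. The words avoiding one long pattern have no structure that we know how to describe, so we compare two patterns instead. Among words with few repeated letters, we match those containing one pattern with those containing the other. What remains unmatched is a rigid family, and that family encodes $\Sn_n(B)$.

In Section 2 we show that, in the presence of a suitable fixed word, one pattern can do the work of a whole set $B$. In Section 3 we construct the two patterns and prove an {\bf exact formula} for the difference between their counts (Theorem~\ref{thm:main}). In Section 4 we deduce that {\bf words avoiding a single pattern} can be hard to count, and so can {\bf inversion sequences with $k$ zeros avoiding a single pattern}. We also obtain a hard sequence with {\bf only one parameter}. Table~\ref{tab} summarizes these results. We do not settle the corresponding question for the total $\sum_k Z_{n,k}(p)$.

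\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Objects avoiding $p$ & Number & Hard for some $p$, unless & See\\
\hline
words on $k$ letters & $W_{n,k}(p)$ & $\EXP=\oplus\EXP$ & Theorem~\ref{thm:words}\\
inversion sequences with $k$ zeros & $Z_{n,k}(p)$ & $\EXP=\oplus\EXP$ & Theorem~\ref{thm:zeros}\\
words on $n$ letters & $W_{n,n}(p)\bmod 2$ & $\EEXP=\oplus\EEXP$ & Theorem~\ref{thm:diag}\\
\hline
\end{tabular}
\caption{Single-pattern counting problems with no Wilfian formula.}
\label{tab}
\end{table}

Two classical ideas are used. One is the greedy scan, which shows that the number of words having a given subsequence depends only on the length of that subsequence \cite{CS}. The other is that patterns are told apart by the ways in which they overlap themselves. This is familiar for factors \cite{GJ,GO} and appears for permutations in \cite{RW}. All of the simulation of machines by permutations is taken from \cite{GP}.

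Throughout, $\EXP$ and $\EEXP$ are the classes of languages decidable in time $2^{\mathrm{poly}}$ and $2^{2^{\mathrm{poly}}}$. A language is in $\oplus\EXP$ or $\oplus\EEXP$ if membership is given by the parity of the number of accepting runs of a nondeterministic machine with the same time bound.

We write $[n]=\{1,\ldots,n\}$. Words may have real letters, and a word used as a pattern stands for its reduction. A letter of $w$ is \emph{single} if it occurs once and \emph{repeated} otherwise. The \emph{core} of $w$ is the reduction of the word left after deleting the single letters. The \emph{excess} $\exc(w)$ is the length of $w$ minus its number of distinct letters. Finally, $C_{n,\varepsilon}(p)$ is the number of reduced words of length $n$ and excess $\varepsilon$ that \emph{contain} $p$.

\section{Encoding a set of permutations}

\subsection{Frames and cells}

A letter occurring $m$ times contributes $m-1$ to the excess. This gives the following.

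\begin{observation}\label{obs:excess}
If $w$ contains $u$, then $\exc(w)\ge\exc(u)$. If equality holds and $u$ has no single letters, then the occurrence of $u$ consists of exactly those entries of $w$ whose letters are repeated.
\end{observation}

Let $c,R,h$ be positive integers. For each integer $i$, let \emph{block} $i$ be the word
\[
(i-c)^R\,(i-c+1)^R\cdots(i+c)^R
\]
with all letters outside $[h]$ deleted. Here $x^R$ denotes $R$ copies of $x$, which we call a \emph{group}. The \emph{frame} $F(c,R,h)$ is the concatenation of the blocks in increasing order of $i$. For example,
\[
F(1,1,3)=1\ \,12\ \,123\ \,23\ \,3.
\]
Every letter of the frame occurs $(2c+1)R$ times. Restricting a frame to an interval of letters gives, up to translation, a frame with the same $c$ and $R$.

Blocks are weakly increasing, the letter $y$ first appears in block $y-c$, and the letter $x$ last appears in block $x+c$. Hence we have the following.

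\begin{observation}\label{obs:overlap}
Let $x<y$ be letters of $F(c,R,h)$. If $y-x\le 2c-1$, then a group of $y$ precedes a group of $x$. If $y-x\ge 2c$, then every $x$ precedes every $y$.
\end{observation}

For $1\le i<h$, to \emph{put a word $u$ in cell $i$} is to insert a copy of $u$, written with letters from the open interval $(i,i+1)$, between the groups of $i$ and $i+1$ in block $i$. Similarly, suppose an occurrence of a frame in a word $w$ has been specified. Then \emph{cell $i$ of $w$} is the subsequence of entries that lie between those two groups in position, and strictly between their letters in value.

\subsection{The words $\sigma$ and $\pi$: one pattern in several roles}

From now on, $B=\{\beta_1,\ldots,\beta_t\}$ is a nonempty finite set of nonempty permutations. Choose a permutation containing every $\beta_i$, and let $\gamma$ be that permutation written twice. Define
\begin{itemize}
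\item $\pi$ to be $F(1,1,t+1)$ with $\beta_i$ put in cell $i$, for each $i\in[t]$;
\item $\sigma$ to be $F(1,1,2t)$ with $\gamma$ put in every cell except cell $t$;
\item $\tau$ to be $\pi$ written twice.
\end{itemize}
For example, if $B=\{01,10\}$, then $\pi$ reduces to $0012303546366$. Note that $\sigma$ and $\tau$ have no single letters, and that $\tau$ contains $\pi$.

If a word has core $\sigma$, then its letters occurring three times form a copy of $F(1,1,2t)$. We call cell $t$ the \emph{window} of the word. All letters in the window are single.

\begin{proposition}\label{prop:inner}
A word with core $\sigma$ contains $\pi$ if and only if its window contains a member of $B$.
\end{proposition}

\begin{proof}
Each frame letter of $\pi$ occurs three times. So an occurrence of $\pi$ sends it to a frame letter of $\sigma$ and uses all three copies of that letter. In $\pi$, some $i+1$ precedes some $i$. By Observation~\ref{obs:overlap} with $c=1$, the images of $i$ and $i+1$ are therefore consecutive frame letters of $\sigma$. Thus the occurrence is a translation $i\mapsto i+s$ on frame letters, where $0\le s\le t-1$, and it sends cell $i$ into cell $i+s$. In particular, the window contains $\beta_{t-s}$.

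Conversely, suppose that the window contains $\beta_i$. Use the translation with $s=t-i$. Every other cell contains $\gamma$, and so contains whichever member of $B$ is required of it.
\end{proof}

\section{Two patterns that differ by moving a block}

To use Proposition~\ref{prop:inner} we must isolate the words with core $\sigma$. We do this with a pattern that can overlap itself so that its copy of $\pi$ falls on its copy of $\sigma$.

\subsection{The patterns $p$ and $p'$}

Set
\[
J=2\exc(\sigma)+2\exc(\tau),\qquad c=J+3,\qquad R=J+1,\qquad M=(2c+1)R.
\]
Choose any $h\ge 4c$, and let
\[
d=(h+1)(M-1)+J.
\]
Define three words as follows.
\begin{itemize}
\item $p$ is $F(c,R,h)$ with $\sigma,\pi,\tau$ put in cells $c,c+1,c+2$, respectively.
\item $p'$ is obtained from $p$ by moving the copy of $\pi$ in cell $c+1$, without changing its letters, to the place between the groups of $c+1$ and $c+2$ in block $c+3$.
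\item $\Omega$ is $F(c,R,h+1)$ with $\sigma,\sigma,\tau,\tau$ put in cells $c,c+1,c+2,c+3$, respectively.
\end{itemize}
The word $\Omega$ has excess $d$ and no single letters. Let $g$ be its number of distinct letters, so that its length is $g+d$. As $h$ varies, $g$ takes every sufficiently large value.

If $w$ has core $\Omega$, then cell $c+1$ of $w$ has core $\sigma$. The \emph{window} of $w$ is the window of this cell. It consists of the entries lying between two consecutive entries of the core in position, and between two consecutive letters of the core in value.

An \emph{anchor} of $p$ in a word $w$ is a tuple of letters $x_1<\cdots<x_h$ such that some occurrence of $p$ in $w$ sends each frame letter $i\in[h]$ to $x_i$. We call $i$ the \emph{label} of $x_i$ in this anchor. Anchors of $p'$ are defined in the same way.

\subsection{Counting anchors: a greedy bijection}

\begin{proposition}\label{prop:first}
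Among the reduced words of a given length and excess, the total number of anchors of $p$ equals the total number of anchors of $p'$.
\end{proposition}

\begin{proof}
Write $p=X\pi YV$ and $p'=XY\pi V$, where the inserted copy of $\sigma$ lies in $X$ and that of $\tau$ lies in $Y$. Fix $x=(x_1,\ldots,x_h)$. Say that a word \emph{realizes} one of the four factors if it has an occurrence of that factor in which each frame letter $i$ is represented by $x_i$, and each letter in $(i,i+1)$ is represented by a letter in $(x_i,x_{i+1})$.

No interval $(i,i+1)$ is used by two of the factors. Hence $x$ is an anchor of $p$ in $w$ if and only if $w=w_1w_2w_3w_4$, where the four pieces realize $X,\pi,Y,V$. This factorization becomes unique if we require that, for each of $w_1,w_2,w_3$, no proper prefix realizes the corresponding factor. The same holds for $p'$, with the middle factors exchanged. Therefore
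\[
w_1w_2w_3w_4\longmapsto w_1w_3w_2w_4
\]
is a bijection from the words in which $x$ is an anchor of $p$ to those in which $x$ is an anchor of $p'$. It preserves the multiset of letters. Summing over $x$ gives the result.
\end{proof}

\subsection{Words with two anchors}

In this subsection every word has excess at most $d$. Call a letter \emph{heavy} if it occurs at least $M$ times. The letters of an anchor are heavy, and since $M-1>J$ there are at most $h+1$ heavy letters. We obtain the following.

\begin{observation}\label{obs:heavy}
If $p$ or $p'$ has two anchors in $w$, then $w$ has exactly $h+1$ heavy letters $y_1<\cdots<y_{h+1}$, and each anchor omits one of them. No $y_i$ occurs more than $M+J$ times, and at most $J$ of them occur more than $M$ times.
\end{observation}

If two anchors omit $y_u$ and $y_v$, with $u<v$, we say that the pair has \emph{type} $(u,v)$.

\begin{proposition}\label{prop:rigid}
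Every pair of anchors of $p$, or of $p'$, has type $(u,u+1)$ for some $u$, or type $(1,h+1)$. Consequently, each of the two patterns has at most two anchors in a word.
\end{proposition}

\begin{proof}
Fix an occurrence for each anchor, and let $y<y'$ be letters belonging to both anchors. We claim that their labels cannot differ by $2c-1$ in one anchor and by $2c$ in the other. If they did, then by Observation~\ref{obs:overlap} the first occurrence would supply $R$ copies of $y'$ followed by $R$ copies of $y$. The second occurrence leaves out at most $J<R$ copies of each letter. So it would also use a $y'$ that precedes one of its copies of $y$, contrary to Observation~\ref{obs:overlap}.

Now suppose that the type is $(u,v)\ne(1,h+1)$, with $v\ge u+2$. Call an index $i$ \emph{middle} if $u<i<v$, and \emph{outer} if $i<u$ or $i>v$. If a middle index and an outer index differ by $2c$, then the labels of their letters differ by $2c-1$ in one anchor and by $2c$ in the other. It suffices to find such indices.

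If $u>1$ and $v\ge 2c+2$, the differences between middle indices and indices below $u$ take every value from $2$ to $v-2$, including $2c$. Otherwise $u\le 2c$ and $v\le h$. Then the differences between indices above $v$ and middle indices take every value from $2$ to $h-u$, and $h-u\ge 2c$. This proves the first statement.

If three anchors omitted $y_u,y_v,y_z$ with $u<v<z$, we would have $(u,z)=(1,h+1)$, $v=u+1$ and $z=v+1$. This is impossible because $h>2$.
\end{proof}

The first kind of pair does not distinguish the patterns.

\begin{proposition}\label{prop:adjacent}
Fix $u\in[h]$, a length $n$ and an excess $\varepsilon\le d$. The number of reduced words in which $p$ has a pair of anchors of type $(u,u+1)$ equals the corresponding number for $p'$.
\end{proposition}

\begin{proof}
The two anchors assign the same letter to every label other than $u$. Call a label \emph{clean} if it is not $u$ and its letter occurs exactly $M$ times. By Observation~\ref{obs:heavy}, at most $J+1$ labels are not clean. Each of the intervals $[3,c+1]$ and $[c+2,2c]$ has $J+2$ labels. Let $\lambda$ and $\mu$ be the smallest clean labels in these two intervals, respectively. They depend only on $u$ and the multiset of letters of the word.

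Both $\lambda$ and $\mu$ appear in blocks $c+1$ and $c+3$. In each of these two blocks, consider the factor of the pattern strictly between the group of $\lambda$ and the group of $\mu$. The two factors are identical except that one of them includes the inserted copy of $\pi$. Exchanging them turns $p$ into $p'$, and $p'$ into $p$.

An occurrence with either anchor uses every copy of the letters labeled $\lambda$ and $\mu$. So the four groups above are represented by the same entries of the word in all such occurrences. These entries delimit two disjoint factors of the word, neither of which includes a letter labeled $\lambda$ or $\mu$. Exchange these two factors.

For each of the two anchors, this turns an occurrence of $p$ into an occurrence of $p'$, and conversely. It preserves the multiset of letters and the subsequence of letters labeled $\lambda$ or $\mu$. Performing the exchange again therefore restores the original word, so we have a bijection.
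\end{proof}

The second kind of pair is the one that encodes $B$.

\begin{proposition}\label{prop:shift}
Let $\exc(w)\le d$. Then $p'$ has no pair of anchors of type $(1,h+1)$ in $w$. The pattern $p$ has such a pair if and only if $w$ has core $\Omega$ and the window of $w$ contains a member of $B$.
\end{proposition}

\begin{proof}
Suppose that $(y_1,\ldots,y_h)$ and $(y_2,\ldots,y_{h+1})$ are both anchors of $p$, or both anchors of $p'$. Let \emph{row} $i$ be the subsequence of $w$ formed by the letters strictly between $y_i$ and $y_{i+1}$. By the first anchor, row $c$ contains $\sigma$ and row $c+2$ contains $\tau$. By the second, row $c+1$ contains $\sigma$ and row $c+3$ contains $\tau$. Therefore
\[
\exc(w)\ \ge\ (h+1)(M-1)+2\exc(\sigma)+2\exc(\tau)\ =\ d,
\]
and equality holds. So each $y_i$ occurs exactly $M$ times. By Observation~\ref{obs:excess}, the remaining entries with repeated letters are exactly these four copies of $\sigma$ and $\tau$.

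The anchors determine how the copies of $y_i$ and $y_{i'}$ are interleaved, unless $\{i,i'\}=\{1,h+1\}$. By Observation~\ref{obs:overlap} and $h\ge4c$, every $y_1$ precedes every $y_{2c+1}$, which in turn precedes every $y_{h+1}$. Hence the heavy letters form the frame $F(c,R,h+1)$. The anchors place the four copies in its cells $c,\ldots,c+3$, so $w$ has core $\Omega$.

The first anchor also requires an occurrence of $\pi$ in row $c+1$. For $p'$, this occurrence must lie within block $c+3$. That is impossible: $\pi$ has repeated letters, while every entry of row $c+1$ with a repeated letter lies within block $c+1$. For $p$, the occurrence lies in cell $c+1$, and so the window contains a member of $B$ by Proposition~\ref{prop:inner}.

Conversely, suppose that $w$ has core $\Omega$ and its window contains a member of $B$. Then cell $c+1$ contains $\pi$ by Proposition~\ref{prop:inner}, and cell $c+2$ contains $\pi$ because $\tau$ does. Thus $\sigma,\pi,\tau$ occur in cells $c,c+1,c+2$, and also in cells $c+1,c+2,c+3$. This gives both anchors of $p$.
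\end{proof}

\subsection{The difference between $p$ and $p'$: recovering $|\Sn_n(B)|$}

Define integers $b_0,b_1,b_2,\ldots$ by the unitriangular system
\begin{equation}\label{eq:b}
N!-|\Sn_N(B)|=\sum_{i=0}^{N}\binom{N}{i}^{2}\,i!\;b_{N-i}\qquad(N\ge0).
\end{equation}

\begin{theorem}\label{thm:main}
For all $n$ and all $\varepsilon<d$, we have $C_{n,\varepsilon}(p')=C_{n,\varepsilon}(p)$. The difference
\[
D_n=C_{n,d}(p')-C_{n,d}(p)
\]
is zero for $n<g+d$, and for $n=g+d+N$ with $N\ge0$ it is
\begin{equation}\label{eq:D}
D_n=\sum_{i=0}^{N}\binom{n}{i}\binom{n-d}{i}\,i!\;b_{N-i}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varepsilon\le d$. By Proposition~\ref{prop:rigid}, the number $C_{n,\varepsilon}(p)$ is the total number of anchors of $p$ minus the number of words with two anchors, and likewise for $p'$. By Propositions~\ref{prop:first} and~\ref{prop:adjacent}, everything cancels in $C_{n,\varepsilon}(p')-C_{n,\varepsilon}(p)$ except the pairs of type $(1,h+1)$. By Proposition~\ref{prop:shift}, there are none of these when $\varepsilon<d$. Moreover, $D_n$ is the number of reduced words of length $n$ with core $\Omega$ whose window contains a member of $B$. Such a word has $N=n-g-d\ge0$ single letters.

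To count these words, define a function $f$ on permutations, by induction on length, so that
\[
\sum_{S}f(\alpha|_S)=
\begin{cases}
1&\text{if $\alpha$ contains a member of $B$,}\\
0&\text{otherwise.}
\end{cases}
\]
Here $S$ ranges over all sets of entries of $\alpha$, and $\alpha|_S$ is the pattern they form. Let $f_m$ be the sum of $f$ over the permutations of length $m$.

Sum this identity over the windows of all reduced words $w$ of length $n$ with core $\Omega$. For a permutation $\rho$ of length $N-i$, we must count the pairs $(w,S)$ in which $S$ is a set of window entries forming $\rho$. The core together with $S$ reduces to a word determined by $\rho$. The pair is then specified by the $i$ other positions, the $i$ other letters, and a bijection between them. Since $w$ has $n-d$ letters, there are $\binom ni\binom{n-d}{i}i!$ choices. This gives \eqref{eq:D} with $f_{N-i}$ in place of $b_{N-i}$.

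Summing the same identity over all permutations of length $N$ gives \eqref{eq:b} with $f_{N-i}$ in place of $b_{N-i}$. Hence $f_m=b_m$ for all $m$.
\end{proof}

Both \eqref{eq:b} and \eqref{eq:D} are unitriangular, with entries that are easy to compute. So we have the following.

\begin{observation}\label{obs:recover}
The number $|\Sn_N(B)|$ can be computed from the numbers $D_n$, $n\le g+d+N$, in time polynomial in $N$.
\end{observation}

\section{Avoiding a single pattern}

We now combine Theorem~\ref{thm:main} with two results of Garrabrant and Pak.

A \emph{two-stack automaton} $\Gamma$ is a finite directed graph in which each vertex pushes a specified symbol on one of two stacks, pops a specified symbol from one of them, or does nothing. No edge joins two vertices acting on the same stack. There is a start vertex and an end vertex, both of which do nothing. Let $G(\Gamma,\nu)$ be the number of walks with $\nu$ vertices from the start to the end in which every pop is legal, and which begin and finish with both stacks empty.

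\begin{theorem}[Garrabrant--Pak {\cite[Theorem 1.4, Proposition 3.1 and Lemma 3.2]{GP}}]\label{thm:GP}
\leavevmode
\begin{enumerate}
\item[(a)] If $\EXP\ne\oplus\EXP$, there is a finite set $B$ of permutations such that $|\Sn_n(B)|$ cannot be computed in time polynomial in $n$.
\item[(b)] For every two-stack automaton $\Gamma$ there are finite sets $B_1,B_2$ of permutations and positive integers $c_1,c_0$ such that, for all $\nu$,
\[
|\Sn_{c_1\nu+c_0}(B_1)|-|\Sn_{c_1\nu+c_0}(B_2)|\equiv G(\Gamma,\nu)\pmod 2.
\]
\end{enumerate}
\end{theorem}

\subsection{Words on $k$ letters}

\begin{theorem}\label{thm:words}
For every $B$, the number $|\Sn_N(B)|$ can be computed in polynomial time from the numbers $W_{n,k}(p)$ and $W_{n,k}(p')$ with $k\le n\le N+g+d$. Consequently, unless $\EXP=\oplus\EXP$, there is a single pattern whose avoiding words of length $n$ on $k$ letters cannot be counted in time polynomial in $n+k$.
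\end{theorem}

\begin{proof}
A word is determined by its reduction and its set of letters. Therefore
\begin{equation}\label{eq:W}
W_{n,k}(p)-W_{n,k}(p')=\sum_{\varepsilon}\bigl(C_{n,\varepsilon}(p')-C_{n,\varepsilon}(p)\bigr)\binom{k}{n-\varepsilon}.
\end{equation}
By binomial inversion, the values for $k=0,\ldots,n$ determine the coefficient $D_n$ of $\binom{k}{n-d}$. Now apply Observation~\ref{obs:recover}. If $B$ is the set of Theorem~\ref{thm:GP}(a), at least one of $p,p'$ has no polynomial-time algorithm.
\end{proof}

\subsection{Inversion sequences with $k$ zeros}

For $e\in\I_n$, let $e^+$ be the word formed by its positive entries. Set $K=d+2$. For a pattern $q$, let
\[
q^*=0\,z^K\,q,
\]
where the letters of $q$ are taken to lie strictly between $0$ and $z$. Since $e_1=0$, an inversion sequence $e$ contains $q^*$ if and only if $e^+$ contains $z^Kq$.

\begin{observation}\label{obs:poly}
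Let $w$ be a reduced word of length $m\ge1$ and excess $\varepsilon$. As a function of $n$, the number of $e\in\I_n$ for which $e^+$ reduces to $w$ is an integer linear combination of the binomial coefficients $\binom nr$ with $1\le r\le 2m-\varepsilon$.
\end{observation}

\begin{proof}
Let $U(e)\subseteq[n]$ consist of the $m$ positions of the positive entries together with their $m-\varepsilon$ values. Let $r=|U(e)|\le 2m-\varepsilon$. Delete the positions outside $U(e)$, and renumber both positions and positive values by the increasing bijection $U(e)\to[r]$. The result is a sequence $\bar e\in\I_r$ with $U(\bar e)=[r]$ whose positive entries reduce to $w$. Conversely, any such $\bar e$ and any $r$-element subset of $[n]$ determine $e$.
\end{proof}

\begin{theorem}\label{thm:zeros}
For every $B$, the number $|\Sn_N(B)|$ can be computed in polynomial time from the numbers $Z_{n,k}(p^*)$ and $Z_{n,k}(p'^*)$ with $k\le n\le 2(N+g+d+K)$. Consequently, unless $\EXP=\oplus\EXP$, there is a single pattern whose avoiding inversion sequences of length $n$ with $k$ zeros cannot be counted in time polynomial in $n$.
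\end{theorem}

\begin{proof}
Fix $m\ge g+d+K$ and let $r_0=2m-(2d+1)$. Put
\[
\Delta(n,m)=Z_{n,n-m}(p^*)-Z_{n,n-m}(p'^*),
\]
where both terms are zero if $n\le m$. Among the sequences with $m$ positive entries, this is the number containing $p'^*$ minus the number containing $p^*$. By Observation~\ref{obs:poly}, it is a combination of the $\binom nr$ with $1\le r\le 2m$, whose coefficients can be computed from the values for $n\le 2m$. We examine the coefficient of $\binom{n}{r_0}$. By the same observation, only sequences with $\exc(e^+)\le 2d+1$ contribute to it.

Such a sequence has at most one positive letter occurring $K$ or more times, because $2(K-1)>2d+1$. If it has none, it avoids both patterns. Otherwise call this letter $z$. Define the \emph{tail} of $e$ to be the subsequence of positive entries that are smaller than $z$ and follow the $K$th copy of $z$. Then $e$ contains $q^*$ if and only if its tail contains $q$.

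Put two such sequences in the same \emph{class} if they agree outside their tails, and their tails have the same set of positions and the same set of letters. Replacing the tail by any word of the same length with the same set of letters gives an inversion sequence, since those letters are less than $z$ and are placed after a copy of $z$. The replacement does not change $\exc(e^+)$, so $z$ remains the distinguished letter.

Hence a class whose tails have length $\ell$ and excess $\varepsilon$ is in bijection with the reduced words of that length and excess. It contributes $C_{\ell,\varepsilon}(p')-C_{\ell,\varepsilon}(p)$ to $\Delta(n,m)$. We have $\varepsilon\le 2d+1-(K-1)=d$, so by Theorem~\ref{thm:main} only classes with $\varepsilon=d$ contribute. In these, $z$ occurs exactly $K$ times, and every other positive entry outside the tail is a single letter of $e$.

Let $T(n,m,\ell)$ be the number of these classes with tail length $\ell$. It also counts their members whose tail reduces to one fixed word, so Observation~\ref{obs:poly} applies to it. Let $\kappa(m,\ell)$ be its coefficient of $\binom n{r_0}$. The coefficient of $\binom n{r_0}$ in $\Delta(n,m)$ is then
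\begin{equation}\label{eq:kappa}
\sum_{\ell=g+d}^{m-K}\kappa(m,\ell)\,D_\ell .
\end{equation}
When $\ell=m-K$, a class is given by an increasing list in $[n]$: the $\ell-d$ letters of the tail, the letter $z$, the $K$ positions of $z$, and the $\ell$ positions of the tail. This list has $r_0$ members, so $\kappa(m,m-K)=1$. Thus \eqref{eq:kappa} is a unitriangular system for the $D_\ell$.

It remains to compute $T(n,m,\ell)$, and hence $\kappa(m,\ell)$, in polynomial time. Fix $z$ and fill the positions $i=1,\ldots,n$ in order. Keep track of the number of copies of $z$, the number of tail positions, and the numbers $\alpha$ and $\alpha'$ of other positive entries below and above $z$. Position $i$ can receive
\begin{itemize}
\item a zero;
\item a new letter above $z$, in $\max(i-1-z,0)-\alpha'$ ways;
\item the letter $z$, if $z<i$ and fewer than $K$ copies have been placed;
\item a new positive letter below $z$, in $\min(i,z)-1-\alpha$ ways, if fewer than $K$ copies of $z$ have been placed;
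\item a mark as a tail position, if $K$ copies of $z$ have been placed.
\end{itemize}
At the end we require $K$ copies of $z$, exactly $\ell$ marks, and $\alpha+\alpha'+K+\ell=m$. We then choose the letters of the tail in $\binom{z-1-\alpha}{\ell-d}$ ways. This recurrence has polynomially many states, and summing over $z$ gives $T(n,m,\ell)$.

Both statements now follow from Observation~\ref{obs:recover} and Theorem~\ref{thm:GP}(a).
\end{proof}

\subsection{A single sequence: words of length $n$ on $n$ letters}

In the last two theorems, the second parameter served to isolate the words of small excess. When $k=n$, reduction modulo $2$ does the same, but only for $n$ close to a power of $2$. This is why we need the doubly exponential assumption.

\begin{theorem}\label{thm:diag}
Unless $\EEXP=\oplus\EEXP$, there is a single pattern $q$ for which the parity of $W_{n,n}(q)$ cannot be computed in time polynomial in $n$.
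\end{theorem}

\begin{proof}
Suppose that this parity can be computed in polynomial time for every fixed pattern. We first prove the following claim.
\begin{quote}
For every $B$ and every sufficiently large fixed $g$, the parity of $|\Sn_{2^a-g}(B)|$ can be computed from $a$ in time $2^{O(a)}$.
\end{quote}
Choose $h$ in Section 3.1 to give this value of $g$. For large $a$, set $N=2^a-g$ and $n=2^a+d$. Since
\[
(1+x)^n\equiv(1+x^{2^a})(1+x)^d\pmod 2,
\]
the number $\binom n\ell$ is even for $d<\ell<2^a$ and odd for $\ell=2^a$. Take $k=n$ in \eqref{eq:W}, and write $\ell=n-\varepsilon$. The terms with $\ell>2^a$ vanish by Theorem~\ref{thm:main}. The terms with $\ell\le d$ can be computed in polynomial time, because the words that use all letters of a fixed alphabet and contain a fixed pattern form a regular language.

So we obtain the parity of $D_n$. In \eqref{eq:D}, the factor $\binom{n-d}{i}=\binom{2^a}{i}$ is even for $1\le i\le N$. Hence $D_n\equiv b_N\pmod 2$. The numbers $b_m$ depend only on $B$, so the same argument with $g+1$ gives the parity of $b_{N-1}$. Finally, \eqref{eq:b} gives $|\Sn_N(B)|\equiv b_N+Nb_{N-1}\pmod 2$ for $N\ge2$. This proves the claim.

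Now take a language in $\oplus\EEXP$, given by a nondeterministic machine that runs in time $2^{2^{|x|^C}}$ on long inputs $x$, where $C$ is a positive integer. Encode $x$ by the integer $j(x)$ whose binary expansion is $1x0^{|x|^C}$. Let $A(j)$ be the number of accepting runs on $x$ if $j=j(x)$, and let $A(j)=0$ for all other $j$.

Consider a machine with no input that guesses $j\ge1$, counts deterministically to $2^{j^2}$, and then runs the given machine on the input encoded by $j$, rejecting if there is none. Two stacks can simulate its tape with a bounded number of steps per move, preserving the number of accepting runs. After acceptance, let the automaton empty its stacks deterministically and enter a vertex $v_0$. Add vertices $v_1,v_2$ and the edges $v_0\to v_1$, $v_0\to v_2$, $v_1\to v_2$ and $v_2\to v_1$. These three vertices do nothing, and $v_2$ is the end vertex. There is exactly one walk with each positive number of edges from $v_0$ to $v_2$. Call the resulting automaton $\Gamma$.

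For large $j$, the accepting runs with guess $j$ reach $v_0$ after between $2^{j^2}$ and $2^{j^2}j^{O(1)}$ steps. Therefore, for large $j$,
\[
G(\Gamma,\nu)=A(1)+\cdots+A(j)\qquad\text{whenever}\qquad 2^{j^2+j/2}\le\nu\le2^{j^2+j}.
\]
Take $B_1,B_2,c_1,c_0$ from Theorem~\ref{thm:GP}(b), and fix $c_1$ consecutive values of $g$ for which the claim holds for both sets. Put $a=j^2+j$. For one of these values we have $2^a-g=c_1\nu+c_0$ with $\nu$ an integer, and $\nu$ lies in the range above when $j$ is large.

By the claim, the parity of $A(1)+\cdots+A(j)$ can be computed in time $2^{O(j^2)}$. Subtracting the sum for $j-1$ gives the parity of $A(j)$. Since $j(x)\le2^{\mathrm{poly}(|x|)}$, the language is in $\EEXP$.
\end{proof}

\section{Concluding remarks}

Some assumption is needed in Theorems~\ref{thm:words}, \ref{thm:zeros} and~\ref{thm:diag}. All three counting functions lie in $\#\mathsf P$ when $n$ and $k$ are written in unary, so an unconditional proof would separate $\#\mathsf P$ from polynomial time. The reductions in Theorems~\ref{thm:words} and~\ref{thm:zeros} are unconditional and exact, so any other obstruction to Wilfian formulas for finitely based permutation classes also passes to single patterns.

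The main question left open is whether some single pattern has no Wilfian formula for the total number of avoiding inversion sequences. Summing over the number of zeros mixes in words of large excess, where our cancellation does not apply. Repeated letters are also essential to the construction, so it does not decide the question for a single pattern in permutations.

Finally, our patterns are very long. With $h=4c$, their length is polynomial in the total length of the members of $B$, but the sets $B$ in \cite{GP} are enormous. It would be interesting to know how short a hard pattern can be, and whether one exists with only two distinct letters.

\end{document}
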